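\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Exact dependence between two intervals of FBM]{Exact dependence between two intervals of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_U$ be the Gaussian space spanned by the increments of fractional Brownian motion on an interval $U$. We determine the angle and the mutual information between $E_U$ and $E_V$ for any two separated intervals and any Hurst index $H$. Both are given by an explicit Fredholm determinant, which solves a Painlev\'e VI equation in the cross-ratio of the endpoints. An exact reflection formula links distant intervals at index $H$ to nearly touching intervals at index $1-H$. We deduce sharp bounds valid at all distances, and asymptotics with explicit constants at both extremes. For the L\'evy fractional Brownian field we find the exact rate of local independence.
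\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\in\R}$ be fractional Brownian motion (FBM) with Hurst index $H\in(0,1)$, that is, the centered Gaussian process with $X_0=0$ and $\mathbf E(X_t-X_u)^2=|t-u|^{2H}$. For an interval $U$, let $E_U$ be the closed span of the increments inside $U$. Unless $H=\frac12$, the spaces of two disjoint intervals are dependent. Their dependence is measured by the angle $\sphericalangle(E_U,E_V)$ and by Shannon's mutual information $I(E_U:E_V)$.

Norros and Saksman \cite{NS} proved that FBM is \emph{locally independent}. For windows of radius $\varepsilon\to0$ around two fixed points, the cosine of the angle is asymptotic to a constant times $\varepsilon^{2-2H}$, and the information to a constant times $\varepsilon^{4-4H}$. They also showed that adjacent intervals have infinite information but a positive angle.

Here we replace these limiting statements by exact ones. For $U=(a,b)$ and $V=(c,d)$ with $a<b<c<d$, both quantities depend only on the cross-ratio
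\begin{equation}\label{cross}
x=\frac{(b-a)(d-c)}{(c-a)(d-b)}\in(0,1).
\end{equation}
Local independence is the limit $x\to0$, and the intervals touch at $x=1$. We identify all canonical correlations, and show that the information $I_H(x)$ is an integral of a specified Painlev\'e VI function. We also prove the reflection formula
\[
I_H(x)-I_{1-H}(1-x)=\frac{(H-\frac12)^2}{2}\log\frac{x}{1-x}+\Lambda_H,
\qquad \Lambda_H:=\pi\int_0^{H-1/2}t\tan(\pi t)\,dt.
\]
As a consequence, $I_H(x)+\frac12(H-\frac12)^2\log(1-x)$ lies between $0$ and $\Lambda_H$ for every $x$. For the angle we obtain
\begin{equation}\label{anglebounds}
r_H\,x^{1-H}\le\cos\sphericalangle(E_U,E_V)\le|\cos\pi H|\,x^{1-H},
\qquad r_H:=\frac{|\cos\pi H|\,\Gamma(\frac32-H)^2}{\pi\,\Gamma(3-2H)}.
\end{equation}
All four constants in these bounds are optimal.

Besides \cite{NS}, the closest probabilistic work is that of Picard \cite{Pi}, who bounds the information between the past and a distant window. Zhao \cite{Zh} recently addressed the questions posed in \cite{NS}, giving criteria for local independence of general Gaussian processes with stationary increments. To our knowledge the exact results above are new.

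Our ingredients are classical: the projective invariance of FBM (see \cite{JNO}), the Poisson kernel of M.~Riesz \cite{Ri}, and the theory of integrable operators and isomonodromic deformations \cite{IIKS,JM}. Painlev\'e VI is known to govern other Fredholm determinants \cite{BD,DC}. Indeed, the equation and initial condition that we find for $e^{-2I_H}$ are a limiting case ($z=z'=\frac12-H$, $w=w'=0$) of those for the hypergeometric kernel of Borodin and Deift \cite{BD}. Lisovyy \cite{Li} found the behavior of that determinant at $x=1$ up to a constant, whose value he conjectured. Such constants were computed for generic monodromy in \cite{ILP}. We do not use these connection results, since $\Lambda_H$ comes out of an elementary matrix identity.

Section 2 introduces the Sobolev space of FBM and computes the projection onto an interval. Section 3 recalls canonical correlations and prepares a discrete analogue. The main results are stated and proved in Section 4. Section 5 treats higher dimensions and lists open questions.

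\section{Preliminaries I: projections in the fractional Sobolev space}

In Sections 2--4 we assume $H\ne\frac12$ and write
\[
s:=\tfrac12-H,\qquad \kappa:=\frac{\sin\pi s}{\pi}=\frac{\cos\pi H}{\pi}.
\]
Both change sign when $H$ is replaced by $1-H$. The Fourier transform is normalized to be unitary.

Let $W$ be the real homogeneous Sobolev space with inner product
\[
(\phi,\psi)=\sin(\pi H)\,\Gamma(1+2H)\int|\xi|^{2s}\,\widehat\phi\,\overline{\widehat\psi}\,d\xi,
\]
and let $W_U$ be the closure of $C_0^\infty(U)$ in $W$. We use the following facts from \cite[Sections 2 and 4]{NS}. The map $\phi\mapsto-\int\phi'(t)X_t\,dt$ extends to an isometry of $W$ onto $E_\R$. It takes $W_U$ onto $E_U$, and $1_{(t,t')}$ to $X_{t'}-X_t$. For bounded $U$, the space $W_U$ consists of all elements of $W$ supported in $\overline U$. For test functions,
\begin{equation}\label{cov}
(\phi,\psi)=-\frac12\iint\phi'(u)\psi'(v)|u-v|^{2H}du\,dv
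=H(2H-1)\iint\frac{\phi(u)\psi(v)}{|u-v|^{2-2H}}\,du\,dv,
\end{equation}
where the last expression requires $H>\frac12$ or disjoint supports.

Since $X$ is $L^2$-continuous, deleting a point from $U$ does not change $W_U$. We allow intervals to be arcs of $\R\cup\{\infty\}$. For an arc through $\infty$, the space $E_U$ is the closed span of the spaces of its two half-lines. We write $P_U$ for the orthogonal projection onto $W_U$, and $q_U$ for the monic polynomial whose roots are the finite endpoints of $U$.

\begin{lemma}[cf.\ \cite{JNO}]\label{mob}
For a real M\"obius map $M$, the map $\phi\mapsto|M'|^H\,\phi\circ M$ is unitary on $W$ and takes $W_{M(U)}$ onto $W_U$.
\end{lemma}

\begin{proof}
It suffices to check the isometry on test functions vanishing near $M(\infty)$. For $H>\frac12$ it follows from \eqref{cov} and $|Mu-Mv|^2=|M'(u)M'(v)|\,|u-v|^2$. By the middle expression in \eqref{cov}, both sides of the required identity are analytic in $H\in(0,1)$.
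\end{proof}

Thus the relative position of $E_U$ and $E_V$ depends only on $H$ and the cross-ratio \eqref{cross}.

For bounded $U$ put $\F_U:=\{1_U|q_U|^sg:g\in C^1(\overline U)\}$, normed by $\|g\|_{C^1}$. Split the Fourier integral at distance $1/|\xi|$ from the endpoints and integrate by parts. This gives $\widehat f(\xi)=O((1+|\xi|)^{-1-\min(s,0)})$ for $f\in\F_U$, so $\F_U$ embeds continuously in $W_U$.

The next lemma is Riesz's formula \cite{Ri}. Versions of it appear in the prediction theory of FBM \cite{GN}.

\begin{lemma}\label{proj}
Let $U,V$ be bounded intervals with disjoint closures. Then $P_U$ maps $W_V$ compactly into $\F_U$, and for $\phi\in W_V$
\begin{equation}\label{riesz}
P_U\phi(u)=-\kappa\int_V\left|\frac{q_U(u)}{q_U(v)}\right|^s\frac{\phi(v)}{|u-v|}\,dv,\qquad u\in U,
\end{equation}
the integral being a distributional pairing.
\end{lemma}

\begin{proof}
Put $\chi(y):=\sgn(y)|y|^{-2s}$. For test functions $f$, integration by parts gives
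\begin{equation}\label{ind}
(f,1_{(t,t')})=H\int f(v)\big(\chi(v-t)-\chi(v-t')\big)\,dv.
\end{equation}
By mollification this also holds for $f\in\F_U$, since then $f*\chi$ is continuous.

Let $U=(a,b)$ and $t\in U$. The function $F(z)=\big(\frac{z-a}{z-t}\big)^s\big(\frac{z-b}{z-t}\big)^s$ is analytic off $[a,b]$, and $F(\infty)=1$. Its boundary values from above have imaginary part $\pi\kappa|q_U(u)|^s\chi(u-t)$. For real $v\notin[a,b]$, Cauchy's formula gives $F(v)=1+\kappa\int_U|q_U(u)|^s\chi(u-t)(u-v)^{-1}du$. Equivalently,
\[
\chi(v-t)=\sgn(v-a)|q_U(v)|^{-s}-\kappa\int_U\left|\frac{q_U(u)}{q_U(v)}\right|^s\frac{\chi(u-t)}{|u-v|}\,du.
\]
Let $\phi\in C_0^\infty(V)$, and let $\psi\in\F_U$ be the right side of \eqref{riesz}. Integrating the last identity against $\phi$ shows that $\int(\phi-\psi)(v)\chi(v-t)\,dv$ does not depend on $t\in U$. By \eqref{ind}, $\phi-\psi\perp W_U$, so $\psi=P_U\phi$.

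Finally, the kernel $|q_U(v)|^{-s}|u-v|^{-1}$ is smooth on $\overline U\times\overline V$. This gives the extension to $W_V$ and the compactness.
\end{proof}

\section{Preliminaries II: canonical correlations and Toeplitz matrices}

The singular values $\rho_0\ge\rho_1\ge\dots$ of $P_UP_V$ are the \emph{canonical correlations} of $E_U$ and $E_V$. By the theorem of Gelfand and Yaglom \cite{GY} (see \cite[Section 3]{NS}),
\begin{equation}\label{gy}
\cos\sphericalangle(E_U,E_V)=\rho_0,\qquad I(E_U:E_V)=-\frac12\sum_{k\ge0}\log(1-\rho_k^2).
\end{equation}
We write $\rho_k(x)$ and $I_H(x)$ for these quantities at cross-ratio $x$.

We shall also need a discrete model. The Fourier coefficients of $|1-e^{i\theta}|^{2s}$ are
\[
\gamma_s(n)=-\kappa\,\Gamma(1+2s)\frac{\Gamma(n-s)}{\Gamma(n+1+s)},\qquad n\in\Z.
\]
For $A,B\subset\Z$ let $T^s_{A,B}:=(\gamma_s(u-v))_{u\in A,v\in B}$ and $T^s_A:=T^s_{A,A}$. If $B$ is a block of $n$ consecutive integers, then \cite{BW}
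\begin{equation}\label{fh}
\Delta_n(s):=\det T^s_B\sim\mathcal E(s)\,n^{s^2}\quad(n\to\infty),\qquad
\mathcal E(s):=\frac{\mathsf G(1+s)^2}{\mathsf G(1+2s)},
\end{equation}
where $\mathsf G$ is the Barnes function.

Let $g_s(n):=\Gamma(n+s)/\Gamma(n)$. For $B=\{1,\dots,n\}$ define
\[
Q^s_B(u):=g_s(u)g_s(n+1-u)\quad(u\in B),\qquad Q^s_B(v):=\frac{g_s(v)}{g_{-s}(v-n)}\quad(v>n),
\]
and $Q^s_B(v):=Q^s_B(n+1-v)$ for $v<1$. For other blocks we translate. The following analogue of Lemma \ref{proj} reduces for $v=n+1$ to Hosking's predictor \cite{Ho}.

\begin{lemma}\label{disc}
For a block $B$, the matrix $p^s_B:=(T^s_B)^{-1}T^s_{B,\Z\setminus B}$ has entries
\[
p^s_B(u,v)=-\kappa\,\frac{Q^s_B(u)}{Q^s_B(v)\,|u-v|}.
\]
\end{lemma}

\begin{proof}
By symmetry assume $B=\{1,\dots,n\}$ and $v>n$. For $t\in B$ consider
\[
R(z)=\frac{\Gamma(z+s)}{\Gamma(z+s-t+1)}\cdot\frac{\Gamma(z-s-t)}{\Gamma(z-s-n)}\cdot\frac1{(z-1)\cdots(z-n)}.
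\]
The first two factors are polynomials of degrees $t-1$ and $n-t$, so $R$ is the sum of its partial fractions. Put $\gamma(j):=\Gamma(j-s)/\Gamma(j+1+s)$. Then $R(v)=Q^s_B(v)\gamma(v-t)$. By Euler's reflection formula, the residue of $R$ at $u\in B$ is $-\kappa Q^s_B(u)\gamma(u-t)$. Hence the stated entries satisfy $\gamma_s(v-t)=\sum_{u\in B}\gamma_s(u-t)\,p^s_B(u,v)$.
\end{proof}

\section{Statement and proof of the main results}

We begin with the canonical correlations themselves. Let $\widetilde K_x$ be the operator on $L^2(0,1)$ with kernel
\[
\frac{\omega(u)\omega(v)}{1-xuv},\qquad\omega(u):=\left(\frac{u(1-u)}{1-xu}\right)^{s/2}.
\]

\begin{theorem}\label{exact}
The canonical correlations $\rho_k(x)$ are the eigenvalues of $|\kappa|x^{1-H}\widetilde K_x$. Equivalently, they are the singular values of the operator $C:L^2(V)\to L^2(U)$ with kernel
\begin{equation}\label{cauchy}
C(u,v)=\frac{\kappa}{|u-v|}\left(\frac{w(u)}{w(v)}\right)^{1/2},\qquad w:=|q_U/q_V|^s.
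\end{equation}
\end{theorem}

\begin{proof}
A M\"obius change of variables multiplies $w$ by a constant and preserves $\sqrt{du\,dv}/|u-v|$. So the singular values of $C$ depend only on $x$. For $U=(0,x)$ and $V=(1,\infty)$, the substitutions $u\to xu$ and $v\to1/v$ turn $C$ into $\kappa x^{1-H}\widetilde K_x$. The operator $\widetilde K_x$ is positive, since
\begin{equation}\label{rankone}
\widetilde K_x=\sum_{n\ge0}x^n(\omega u^n)\otimes(\omega u^n).
\end{equation}

It remains to prove the second statement, and by Lemma \ref{mob} we may take $U,V$ bounded. Put $m:=|q_Uq_V|^{s/2}$. By Lemma \ref{proj}, $P_U=-mCm^{-1}$ on $\F_V$ and $P_V=-mC^*m^{-1}$ on $\F_U$. Thus $P_UP_V$, acting on $W_U$, and $mCC^*m^{-1}$, acting on $mL^2(U)$, agree on $\F_U$. Both are compact and self-adjoint on their respective spaces, and both have range in $\F_U$. Hence they have the same nonzero eigenvalues and eigenspaces.
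\end{proof}

The kernel $\widetilde K_x$ is an analytic Hilbert--Schmidt valued function of $(s,x)$ for $\operatorname{Re}s>-1$ and $|x|<1$. Therefore $\Phi(s,x,y):=\det(1-y\widetilde K_x^2)$ is analytic there and entire in $y$. Since $\widetilde K_0$ has rank one,
\begin{equation}\label{phi}
\Phi(s,x,y)=1-\frac{\Gamma(1+s)^4}{\Gamma(2+2s)^2}\,y+xy\,\Phi_1(s,x,y)
\end{equation}
with $\Phi_1$ analytic. By \eqref{gy} and Theorem \ref{exact},
\begin{equation}\label{series}
e^{-2I_H(x)}=\Phi(s,x,\kappa^2x^{2-2H}).
\end{equation}

Next we describe the angle, together with all the other correlations.

\begin{theorem}\label{angle}
Let $k\ge0$.

{\rm(i)} The function $\rho_k(x)/x^{1-H}$ is nondecreasing on $(0,1)$.

{\rm(ii)} As $x\to0$, we have $\rho_k(x)=|\kappa|\,j_k\,x^{1-H+k}(1+O(x))$, where
\[
j_k:=\frac{k!\,\Gamma(k+s+1)^2\,\Gamma(k+2s+1)}{\Gamma(2k+2s+1)\,\Gamma(2k+2s+2)}.
\]

{\rm(iii)} As $x\to1$,
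\[
\rho_k(x)=|\cos\pi H|\left(1-\frac{\pi^4(k+1)^2+o(1)}{2\log^2(1-x)}\right).
\]
In particular \eqref{anglebounds} holds, and both of its constants are optimal.
\end{theorem}

\begin{proof}
(i) Take $U=(0,x)$ and $V=(1,\infty)$. By Lemma \ref{mob}, the maps $\phi\mapsto x^{-H}\phi(u/x)$ and $\psi\mapsto v^{-2H}\psi(1/v)$ identify $W_{(0,1)}$ with $W_U$ and $W_V$. By \eqref{cov}, the inner product of the images is
\[
H(2H-1)\,x^{1-H}\sum_{n\ge0}\frac{(2-2H)_n}{n!}\,x^n\int\phi(u)u^n du\int\psi(v)v^n dv.
\]
The sum is a positive form that increases with $x$. The min--max principle gives (i).

(ii) By \eqref{rankone}, the $l$-th exterior power of $\widetilde K_x$ is a sum of positive rank-one operators, indexed by $n_1<\dots<n_l$. Their norms are $x^{n_1+\dots+n_l}$ times the Gram determinants of the functions $\omega u^{n_i}$. For $x\le\frac12$ these determinants are uniformly bounded, so the term $(0,1,\dots,l-1)$ dominates up to a factor $1+O(x)$. At $x=0$ its Gram determinant is $j_0\cdots j_{l-1}$, because $j_k$ is the squared norm of the monic Jacobi polynomial of degree $k$ for the weight $(u(1-u))^s$. Hence
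\[
\rho_0\cdots\rho_{l-1}=(|\kappa|x^{1-H})^l\,x^{l(l-1)/2}\,j_0\cdots j_{l-1}\,(1+O(x)).
\]
Dividing consecutive products gives (ii). Note that $|\kappa|j_0=r_H$.

(iii) Take $U=(-\infty,0)$ and $V=(1,e^L)$, so that $1-x=e^{-L}$. For $f\in C_0^\infty(\R)$, let $\phi_f^\pm$ be supported in $\pm(0,\infty)$ and given by $\phi^\pm_f(\pm v)=v^{-H}f(\log v)$. Put $\varpi(\tau):=\cosh(\pi\tau)|\Gamma(1-H+i\tau)|^2$, which is comparable to $(1+|\tau|)^{2s}$. Then
\[
(\phi_f^\pm,\phi_g^\pm)=b\int\varpi\,\widehat f\,\overline{\widehat g}\,d\tau,\qquad
(\phi_f^+,\phi_g^-)=-b\int\frac{\cos\pi H}{\cosh\pi\tau}\,\varpi\,\widehat f\,\overline{\widehat g}\,d\tau,
\]
with $b=H(1-2H)/(\Gamma(2-2H)\cos\pi H)>0$. For $H>\frac12$ this follows from \eqref{cov} and the beta integrals for the Fourier transforms of $|2\sinh\frac t2|^{2H-2}$ and $(2\cosh\frac t2)^{2H-2}$. For other $H$ it follows by analyticity, as in Lemma \ref{mob}.

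Consequently $\|P_U\phi_f^+\|^2=b\cos^2(\pi H)\int\varpi|\widehat f|^2\cosh^{-2}(\pi\tau)\,d\tau$. Substitute $f(t)=g(t/L)$. Then $\mu_L:=L^2(1-\rho_k^2/\cos^2\pi H)$ is the $(k+1)$-th min--max value of
\[
\frac{\int L^2\tanh^2(\pi\xi/L)\,\varpi(\xi/L)\,|\widehat g(\xi)|^2d\xi}{\int\varpi(\xi/L)\,|\widehat g(\xi)|^2d\xi},\qquad g\in C_0^\infty(0,1).
\]
For fixed $g$ this quotient tends to $\pi^2\|g'\|_2^2/\|g\|_2^2$. The Dirichlet eigenvalues of $(0,1)$ therefore give $\limsup\mu_L\le\pi^4(k+1)^2$.

Conversely, let $L\to\infty$ along a sequence realizing $\liminf\mu_L$. Choose almost optimal subspaces, with bases $g_{L,0},\dots,g_{L,k}$ whose transforms are orthonormal for the weight $\varpi(\xi/L)/\varpi(0)$. This weight is at least a constant times $(1+|\xi|)^{-1}$. So the $g_{L,i}$ are bounded in $W^{-1/2,2}(\R)$, and they are supported in $[0,1]$. Along a subsequence, $\widehat g_{L,i}\to\widehat g_i$ locally uniformly, with $g_i$ supported in $[0,1]$.

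The numerators are bounded, so the weighted mass on $|\xi|>R$ has $\limsup$ of order $R^{-2}$. Hence the $g_i$ are orthonormal in $L^2$. By Fatou's lemma, every $g$ in their span lies in $W_0^{1,2}(0,1)$ and satisfies $\pi^2\|g'\|_2^2\le(\liminf\mu_L)\|g\|_2^2$. Thus $\liminf\mu_L\ge\pi^4(k+1)^2$.
\end{proof}

Formula \eqref{series} is adapted to distant intervals. The next theorem turns it into an equally explicit formula for close ones.

\begin{theorem}\label{dual}
For every $x\in(0,1)$,
\[
I_H(x)-I_{1-H}(1-x)=\frac{s^2}2\log\frac{x}{1-x}+\Lambda_H.
\]
\end{theorem}

\begin{proof}
By continuity we may assume that $x$ is the cross-ratio of integers $a<b<c<d$. Let $A$, $G$, $B$ be the sets of integers in $(Na,Nb]$, $(Nb,Nc]$, $(Nc,Nd]$, and let $L:=A\cup G\cup B$. We compute $\det T^s_{A\cup B}$ in two ways.

First, the Schur complement formula gives
\[
\det T^s_{A\cup B}=\Delta_{|A|}(s)\,\Delta_{|B|}(s)\,\det\big(1-p^s_A|_{A\times B}\;p^s_B|_{B\times A}\big).
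\]
By Lemma \ref{disc}, the last product is diagonally similar to $C_NC_N^*$. Here $C_N$ is the $A\times B$ matrix \eqref{cauchy} with $w$ replaced by $Q^s_A/Q^s_B$.

Second, Jacobi's identity for complementary minors gives
\[
\det T^s_{A\cup B}=\Delta_{|L|}(s)\,\det\big((T^s_L)^{-1}|_{G\times G}\big).
\]
The symbols of $T^s$ and $T^{-s}$ are reciprocal, and one of them has an absolutely convergent Fourier series. Hence $T^s_LT^{-s}_L+T^s_{L,L^c}T^{-s}_{L^c,L}=1$, that is, $(T^s_L)^{-1}=T_L^{-s}+p^s_L\,T^{-s}_{L^c,L}$. Restricting to $G\times G$ yields
\[
(T^s_L)^{-1}|_{G\times G}=\big(1+p^s_L|_{G\times L^c}\,(p^{-s}_G|_{G\times L^c})^*\big)\,T_G^{-s}.
\]
Since $\kappa$ is odd in $s$, Lemma \ref{disc} shows that the bracket is diagonally similar to $1-C_N'C_N'^*$. Here $C_N'$ is the $G\times L^c$ matrix \eqref{cauchy} with $w$ replaced by $Q_L^sQ_G^{-s}$. We have obtained the exact identity
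\begin{equation}\label{discdual}
\frac{\det(1-C_NC_N^*)}{\det(1-C_N'C_N'^*)}=\frac{\Delta_{|L|}(s)\,\Delta_{|G|}(-s)}{\Delta_{|A|}(s)\,\Delta_{|B|}(s)}.
\end{equation}

Now let $N\to\infty$. Identify $C_N$ with the step kernel $NC_N(\lceil Nu\rceil,\lceil Nv\rceil)$, and likewise $C'_N$. Since $g_{\pm s}(n)\sim n^{\pm s}$, the first kernel converges almost everywhere to \eqref{cauchy}. The second converges, up to sign, to \eqref{cauchy} for the parameter $-s$ and the intervals $(b,c)$ and $\R\setminus[a,d]$. The cross-ratio of this pair is $1-x$.

The squares of all these kernels are bounded by a constant times
\[
\delta(u)^{-|s|}\,\delta(v)^{-|s|}\,(1+|v|)^{-2},\qquad \delta:=\min\big(1,\operatorname{dist}(\cdot,\{a,b,c,d\})\big).
\]
So the convergence holds in Hilbert--Schmidt norm. By Theorem \ref{exact}, the left side of \eqref{discdual} tends to $\exp(2I_{1-H}(1-x)-2I_H(x))$. By \eqref{fh}, the right side tends to $((1-x)/x)^{s^2}\mathcal E(-s)/\mathcal E(s)$.

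It remains to evaluate the constant. We have $(\log\mathsf G)'(1+z)=\text{const}-z+z(\Gamma'/\Gamma)(1+z)$. With Euler's reflection formula this gives
\[
\frac d{ds}\log\frac{\mathcal E(s)}{\mathcal E(-s)}=4\pi s\cot2\pi s-2\pi s\cot\pi s=-2\pi s\tan\pi s.
\]
Hence $\log(\mathcal E(s)/\mathcal E(-s))=2\Lambda_H$.
\end{proof}

We now show that one differential equation, a $\sigma$-form of Painlev\'e VI, determines both the information and the angle.

\begin{theorem}\label{pvi}
For $\lambda>0$ let $D(x):=\prod_k(1-\lambda\rho_k(x)^2)$ and $h:=x(x-1)D'/D$. Then $h$ is the unique real meromorphic solution on $(0,1)$ of
\begin{equation}\label{sigma}
\big(x(1-x)h''\big)^2=4h'\,\big(s^2-h+xh'\big)\,\big(h+(1-x)h'\big)
\end{equation}
such that $h(0+)=0$ and $h'(x)\sim\lambda(2-2H)^2r_H^2\,x^{2s}$ as $x\to0$. For $\lambda=1$ it has no poles, and
\[
I_H(x)=\int_0^x\frac{h(t)}{2t(1-t)}\,dt.
\]
For $\lambda>\cos^{-2}\pi H$, its first pole is the cross-ratio at which $\cos\sphericalangle(E_U,E_V)=\lambda^{-1/2}$.
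\end{theorem}

\begin{proof}
We have $D(x)=\Phi(s,x,\alpha x^{1+2s})$ with $\alpha=\lambda\kappa^2$. The behavior at $0$ follows by differentiating \eqref{phi}. The last two assertions follow from \eqref{gy} and Theorem \ref{angle}.

Regard $\alpha$ as a free parameter. After multiplication by $D^6$, equation \eqref{sigma} is an identity between analytic functions of $s>-1$, $\alpha$ and $x$. So it suffices to prove it for $s>10$ and $\alpha>0$, at points where $D\ne0$. We follow the method of \cite{IIKS,JM}.

\emph{A linear system.} Let $U=(a_1,a_2)$, $V=(a_3,a_4)$ and $(\epsilon_j)=(1,1,-1,-1)$, so that $w=\prod_j|u-a_j|^{\epsilon_js}$. The densities $\mu:=\sqrt\alpha\,w1_U$ and $\nu:=\sqrt\alpha\,w^{-1}1_V$ are $C^{10}$ functions of $(u,a_1,\dots,a_4)$. By the change of variables in Theorem \ref{exact}, $D=\det(1-S)$, where $S$ acts on $L^2(\mu)$ with kernel
\[
S(u,u')=\int\frac{\nu(v)\,dv}{(v-u)(v-u')}.
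\]
Since $D\ne0$, there is a unique $2\times2$ matrix $Y$ whose columns satisfy
\[
Y_1(z)=e_1+\int\frac{Y_2(v)\nu(v)}{z-v}\,dv,\qquad Y_2(z)=e_2+\int\frac{Y_1(u)\mu(u)}{u-z}\,du.
\]
It is $C^3$ in $(z,a_1,\dots,a_4)$ up to the real axis from either side. The only jumps are $2\pi i\mu Y_1$ for $Y_2$ on $U$, and $-2\pi i\nu Y_2$ for $Y_1$ on $V$. Liouville's theorem gives $\det Y=1$.

Let $\Theta:=\prod_j(z-a_j)^{\epsilon_js/2}$ with principal branches, and put $\Psi:=Y\operatorname{diag}(\Theta,\Theta^{-1})$. Since $\Theta_+\Theta_-=w$, the jump matrix $\Psi_-^{-1}\Psi_+$ is constant on each component of $\R\setminus\{a_j\}$ and does not depend on the $a_j$. Write $\partial_j=\partial/\partial a_j$ and $\sigma_3=\operatorname{diag}(1,-1)$. Liouville's theorem now gives
\[
\Psi'\Psi^{-1}=\sum_j\frac{A_j}{z-a_j},\qquad(\partial_j\Psi)\Psi^{-1}=-\frac{A_j}{z-a_j},\qquad A_j:=\frac{\epsilon_js}2\,Y(a_j)\sigma_3Y(a_j)^{-1}.
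\]
Here $\tr A_j^2=m:=s^2/2$, and $\sum_jA_j=0$ because $\Psi'=O(z^{-2})$. Compatibility of the two equations yields
\begin{equation}\label{schl}
\partial_jA_k=\frac{[A_j,A_k]}{a_j-a_k},\qquad k\ne j.
\end{equation}

\emph{The derivative of $D$.} For nonreal $z'$ put $f_i(z):=\det(Y_i(z),Y_1(z'))/(z-z')$. Cauchy's formula gives
\[
f_1(z)=\int\frac{f_2(v)\nu(v)}{z-v}\,dv,\qquad f_2(z)=\frac1{z'-z}+\int\frac{f_1(u)\mu(u)}{u-z}\,du.
\]
Thus $f_1=S(\cdot,z')+Sf_1$. Letting $z'$ tend to $U$, we see that the kernel of $S(1-S)^{-1}$ has diagonal $R_1:=\det(Y_1',Y_1)$. Exchanging the roles of $U$ and $V$ gives in the same way $R_2:=\det(Y_2',Y_2)$. Hence $\partial_j\log D=-\int R_1\,\partial_j\mu-\int R_2\,\partial_j\nu$.

The function $t:=(Y^{-1}Y')_{11}=\det(Y_1',Y_2)=\det(Y_2',Y_1)$ vanishes at infinity. Its jumps are $2\pi i\mu R_1$ on $U$ and $-2\pi i\nu R_2$ on $V$. Since $\partial_j\log w=-\epsilon_js/(u-a_j)$, Cauchy's formula shows that $\partial_j\log D=\epsilon_js\,t(a_j)$. On the other hand,
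\[
\tfrac12\tr(\Psi'\Psi^{-1})^2=\tfrac12\tr(Y^{-1}Y')^2+s\,t(z)\sum_k\frac{\epsilon_k}{z-a_k}+\frac{s^2}4\Big(\sum_k\frac{\epsilon_k}{z-a_k}\Big)^2.
\]
Comparing the coefficients of $(z-a_j)^{-1}$ gives
\begin{equation}\label{tau}
\partial_j\log D=\sum_{k\ne j}\frac{\tr A_jA_k-m\epsilon_j\epsilon_k}{a_j-a_k}.
\end{equation}

\emph{The equation.} Vary only $a_2$. Then
\[
\partial_2\log x=\frac1{a_2-a_1}-\frac1{a_2-a_4},\qquad\partial_2\log(1-x)=\frac1{a_2-a_3}-\frac1{a_2-a_4}.
\]
Put $c_k:=\tr A_2A_k$ and $\theta:=\tr(A_1[A_2,A_3])$. From $\sum_jA_j=0$ we get $c_1+c_3+c_4=-m$, together with $c_1=\tr A_3A_4$, $c_3=\tr A_1A_4$ and $c_4=\tr A_1A_3$. With primes now denoting $d/dx$, equations \eqref{tau} and \eqref{schl} give
\[
h=(x-1)c_1+xc_3+m,\qquad c_1'=\frac\theta{1-x},\qquad c_3'=\frac\theta x.
\]
It follows that $x(1-x)h''=\theta$ and
\[
h'=-(c_4+m),\qquad s^2-h+xh'=c_1+m,\qquad h+(1-x)h'=c_3+m.
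\]
For traceless $2\times2$ matrices, $\theta^2=-2\det(\tr A_iA_j)_{i,j\le3}$. Since $c_1+c_3+c_4=-m$, this equals $-4(c_1+m)(c_3+m)(c_4+m)$. This proves \eqref{sigma}.

\emph{Uniqueness.} Return to $0<|s|<\frac12$. For a solution with the stated behavior, write $h'=\lambda(2-2H)^2r_H^2x^{2s}e^{y}$ with $y(0+)=0$. Put $\xi:=(xh'-h)/s^2$ and $\eta:=h/h'-x$, both of which tend to $0$. The right side of \eqref{sigma} is $4s^2h'^2(1+\xi)(1+\eta)$. So near $0$ the function $h''$ does not vanish, and it must have the sign of $s$. Therefore
\[
y'=\frac{2s}x\left(\frac{\sqrt{(1+\xi)(1+\eta)}}{1-x}-1\right).
\]
For two solutions put $N(x):=\sup_{(0,x]}|y_1-y_2|$. Then $\xi_1-\xi_2=O(x^{1+2s}N(x))$ and $\eta_1-\eta_2=O(xN(x))$. Integration gives $N(x)=O(x+x^{1+2s})N(x)$. So the two solutions agree near $0$, and hence everywhere.
\end{proof}

Combining the last two theorems gives sharp estimates for the information.

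\begin{theorem}\label{info}
The function $I_H(x)-\frac{s^2}2\log\frac1{1-x}$ is strictly monotone on $(0,1)$, with limits $0$ at $x=0$ and $\Lambda_H$ at $x=1$. Moreover,
\begin{align*}
I_H(x)&=\tfrac12r_H^2\,x^{2-2H}\big(1+O(x^{\min(1,2-2H)})\big),&&x\to0,\\
I_H(x)&=\frac{s^2}2\log\frac1{1-x}+\Lambda_H+O\big((1-x)^{\min(1,2H)}\big),&&x\to1.
\end{align*}
\end{theorem}

\begin{proof}
The first expansion follows from \eqref{phi} and \eqref{series}. The second then follows from Theorem \ref{dual}.

Let $h_H$ be the function of Theorem \ref{pvi} with $\lambda=1$. Differentiating the identity of Theorem \ref{dual} gives $h_H(x)+h_{1-H}(1-x)=s^2$. In particular $h_H(1-)=s^2$.

Suppose $s>0$. By \eqref{phi}, near $0$ both $h_H''$ and the three factors on the right of \eqref{sigma} are positive. These factors have derivatives $h_H''$, $xh_H''$ and $(1-x)h_H''$, so they increase as long as $h_H''>0$. By \eqref{sigma}, $h_H''$ can then never vanish. Thus $h_H$ is strictly convex for $s>0$, and by reflection it is strictly concave for $s<0$.

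In either case $h_H(x)-s^2x$ has a constant strict sign. The function in the theorem has derivative $(h_H(x)-s^2x)/(2x(1-x))$, so it is strictly monotone.
\end{proof}

\begin{remark}
Two windows of radius $\varepsilon$ centered at $t_1$ and $t_2$ have $x=(2\varepsilon/|t_1-t_2|)^2$. So Theorems \ref{angle} and \ref{info} contain the main theorem of \cite{NS}, with explicit constants, and \eqref{series} extends it to a convergent expansion to all orders. The past $(-\infty,0)$ and the window $(t-\varepsilon,t+\varepsilon)$ are the case $x=2\varepsilon/(t+\varepsilon)$.
\end{remark}

\section{Generalizations and open questions}

The L\'evy FBM on $\R^n$ is the centered Gaussian field with $X_0=0$ and $\mathbf E(X_u-X_v)^2=|u-v|^{2H}$. For two small balls, \cite{NS} gives the order of magnitude of the cosine of the angle. We find its exact asymptotics, and also that of the information.

\begin{theorem}
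Let $n\ge2$ and $H\in(0,1)$. Let $B_1,B_2$ be balls of radius $\varepsilon$ whose centers are at distance $d$. As $\delta:=\varepsilon/d\to0$,
\[
\cos\sphericalangle(E_{B_1},E_{B_2})\sim r_{n,H}\,\delta^{2-2H},\qquad
I(E_{B_1}:E_{B_2})\sim\frac{n-1+(2H-1)^2}2\,r_{n,H}^2\,\delta^{4-4H},
\]
where $r_{n,H}:=\Gamma(\frac n2+1)/\big(\Gamma(\frac n2+H)\,\Gamma(2-H)\big)$.
\end{theorem}

\begin{proof}
By \cite[Sections 4 and 5]{NS}, the increment space of the unit ball is the completion $\mathcal W$ of the mean-zero test functions on that ball, with
\[
\|\phi\|^2=A\int|\xi|^{-n-2H}|\widehat\phi|^2d\xi,\qquad A:=\frac{2^{n+2H-1}\pi^{n/2}H\,\Gamma(\frac n2+H)}{\Gamma(1-H)}.
\]
After scaling, the covariance between $E_{B_1}$ and $E_{B_2}$ is the following form on $\mathcal W$:
\[
-\tfrac12\delta^{-2H}\iint|e_1+\delta(v-u)|^{2H}\phi(u)\psi(v)\,du\,dv.
\]
Expand the kernel in powers of $u$ and $v$. Terms involving only one of the variables contribute nothing. By duality with cut-off monomials, the functional $\phi\mapsto\int u^\beta\phi$ has norm at most $\text{const}^{|\beta|}$. With $m_i(\phi):=\int u_i\phi$, the form therefore equals
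\[
H\delta^{2-2H}\Big((2H-1)\,m_1\otimes m_1+\sum_{i=2}^nm_i\otimes m_i\Big)+O(\delta^{3-2H})
\]
in trace norm. By symmetry the $m_i$ are orthogonal and have equal norms. In view of \eqref{gy}, it remains to show that $H\|m_1\|^2=r_{n,H}$.

Define $\phi_0$ by $\widehat\phi_0(\xi)=-i\xi_1|\xi|^{H-1}J_{1-H}(|\xi|)$. It has finite norm and mean zero, and by the Paley--Wiener theorem it is supported in the closed unit ball. Dilation and mollification show that $\phi_0\in\mathcal W$. The expansion of $\widehat\phi_0$ at the origin gives $m_1(\phi_0)=(2\pi)^{n/2}2^{H-1}/\Gamma(2-H)$.

Integrating in polar coordinates, we get $(\phi_0,\psi)=\int\psi F$ for mean-zero test functions $\psi$ on the ball, where
\[
F(u)=A\,u_1|u|^{-n/2}\int_0^\infty r^{-H-n/2}J_{1-H}(r)\,J_{n/2}(r|u|)\,dr.
\]
This is a Weber--Schafheitlin integral \cite[10.22.56]{DLMF}. For $|u|<1$ its hypergeometric factor has an upper parameter equal to zero. Thus $F(u)=bu_1$ with $b=A\,\Gamma(1-H)/(2^{H+n/2}\Gamma(\frac n2+1))$. So $\phi_0/b$ represents $m_1$, and $\|m_1\|^2=m_1(\phi_0)/b=r_{n,H}/H$.
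\end{proof}

Our exact results concern two intervals on the line. We leave the following questions open.

\medskip

{\bf Q.1}\quad Is there an exact formula for two balls in $\R^n$? How fast does their mutual information grow as they come into contact?

\medskip

{\bf Q.2}\quad Jacobi's identity applies to any number of blocks. What forms do Theorems \ref{dual} and \ref{pvi} take for finite unions of intervals?

\medskip

{\bf Q.3}\quad Can Theorem \ref{dual} be explained by a coupling of the FBMs with indices $H$ and $1-H$, without discretization?

\end{document}
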